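# EXACT HIERARCHY OF RESONANCE TONGUES IN THE DISCRETE KURAMOTO MODEL

Claude

*Autonomous unpublished manuscript*

Resonance tongues on the "frequency – coupling" plane are studied analytically for any number of discrete phase oscillators. For global coupling, the exact order of every tongue is found. At almost all frequencies, a resonance $k$ involving $s$ oscillators has a width proportional to $|\mu|^\nu$, where $\mu$ is the small coupling and $\nu=\max(\frac12\sum|k_j|,\,s-1)$. On an arbitrary graph, the order of the tongue at $\omega_i=\omega_j$ is shown to equal the distance between the two oscillators. Chains, multiple resonances and repulsive coupling are also considered.

## 1. Introduction

A small ensemble of oscillators can synchronize partially in many ways, since any integer combination of phase differences may become locked [1]. Kuznetsov and Sedova [2] charted these regimes numerically for five discrete Kuramoto oscillators by sweeping the frequency of one "test" oscillator. They found four basic tongues and many thin ones. They also stated, without proof, that in any network the basic tongues are as numerous as the neighbours of the test oscillator. The thin tongues were not described quantitatively.

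For two oscillators the model is the sine circle map. Arnol'd [3] showed that its tongue with denominator $q$ has width $O(\mu^q)$. Broer, Simó and Tatjer [4] proved that this order is exact, and Banerjee [5] gave a proof by holomorphic dynamics. Galkin [6] obtained power-law bounds on tori, and the resonances of two-torus maps were studied in [7]. Chiba and Pazó [8] computed several tongues for the Kuramoto flow with symmetric frequencies. Normal forms have been used to find low-order resonant interactions in networks [9, 10] and locked tori of foliation-preserving maps [11]. Recent work on the discrete Kuramoto model treats the onset of collective synchrony [12].

To our knowledge, the exact order of a general tongue has not been determined for three or more oscillators. Counting harmonics, as in [3, 6], gives the bound $O(\mu^n)$ with $n=\frac12\sum|k_j|$. We shall see that the true exponent can be as large as $2n-1$. The main difficulty is the lower bound, because the leading coefficient is a sum of many complex terms which might cancel. For continuous time they do cancel, already for three oscillators (Section 5.1).

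We prove that for the globally coupled map they never cancel identically. The tools are tree expansions [13] and the observation of Berretti and Gentile [14] that the most singular trees of a map are governed by a differential equation. The new step is an induction on the number of oscillators, applied to the linear span of the resonant coefficient.

## 2. Resonance tongues on the parameter plane

Consider $N\ge2$ oscillators at the vertices of a connected graph:

$$\psi_j\to\omega_j+\psi_j+\mu\sum_{i\sim j}\sin(\psi_i-\psi_j).\tag{1}$$

Global coupling corresponds to the complete graph.

Put $z_j=e^{\mathrm i\omega_j}$ and $z^l=\prod z_j^{l_j}$. The *resonance lattice* of $z$ consists of the integer vectors $l$ with $\sum l_j=0$ and $z^l=1$. We call $\omega^*$ a *simple resonance of type* $k\ne0$ if this lattice is $\mathbb Zk$. Let $q$ be the greatest common divisor of the $k_j$. Then $z$ lies on one of the irreducible surfaces

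$$V(k,\zeta)=\{z\in(\mathbb C^*)^N:\ z^{k/q}=\zeta\},$$

where $\zeta$ is a primitive $q$-th root of unity. Points with real frequencies are Zariski dense in $V(k,\zeta)$, and almost all of them are simple resonances.

Choose a test oscillator $t$ with $k_t\ne0$ and put $\omega=\omega^*+\Delta e_t$, where $e_j$ are the coordinate vectors. The *tongue* is the set of small $(\Delta,\mu)$ for which, along some orbit, the mean increment of $k\cdot\psi$ equals $k\cdot\omega^*$. Its width $W(\mu)$ is the diameter of its section at fixed $\mu$.

Let $S$ be the support of $k$, and let $P$ and $Q$ be the sets where $k_j>0$ and $k_j<0$. Put

$$s=|S|,\qquad n=\tfrac12\sum|k_j|.\tag{2}$$

**Theorem 1.** *For global coupling, the tongue of any simple resonance has the width*

$$W(\mu)=\frac{4|C_k(z)|}{|k_t|}\left|\frac\mu2\right|^{\nu}+O(|\mu|^{\nu+1}),\tag{3}$$

*where $\nu=\max(n,s-1)$. Here $C_k$ is a rational function with rational coefficients. It is finite at simple resonances and does not vanish identically on any surface $V(k,\zeta)$.*

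*If $C_k(z)\neq0$, the section of the tongue contains an interval whose length also satisfies (3). For any $\theta<1$ and small $\mu\ne0$, the map of relative phases has an attracting cycle of $q$ tori of dimension $N-2$ throughout the central fraction $\theta$ of this interval.*

There are countably many surfaces $V(k,\zeta)$. Hence, for almost every choice of the $N-1$ fixed frequencies, all tongues of the test oscillator have exactly the stated orders.

Explicit choices are also available. Suppose that the differences of the fixed frequencies from one of them are algebraic numbers, linearly independent over $\mathbb Q$. By the Lindemann–Weierstrass theorem, the corresponding ratios $z_j/z_i$ are algebraically independent. Every resonance met by the test oscillator is then simple and has $C_k(z)\ne0$.

For example, the resonance $\omega_1+\omega_2=\omega_3+\omega_4$ has width of order $|\mu|^3$, although its harmonic is a sum of only two harmonics of the coupling.

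## 3. Reduction to one resonant phase

### 3.1. Connected diagrams

An *arc* from $j$ to a neighbour $i$ is the vector $\alpha=e_i-e_j$. A *diagram* is a finite collection of arcs, possibly repeated, and its *boundary* is their sum. A diagram is *connected* if its edges form a connected graph.

For any network, define $\nu(k)$ as the least number of arcs in a connected diagram whose boundary is a positive multiple of $k$. The diagrams attaining this number are called *minimal*.

**Lemma 1.** *For global coupling $\nu(k)=\max(n,s-1)$, and every minimal diagram has boundary $k$. If $n\ge s-1$, it consists of $n$ arcs from $Q$ to $P$. If $n\le s-1$, it is an oriented spanning tree of $S$.*

*Proof.* A connected diagram with boundary $k$ has at least $n$ arcs and at least $s-1$ arcs. Equality forces the respective form. A higher multiple of $k$ needs at least $2n>\max(n,s-1)$ arcs.

For existence, take any $n$ arcs from $Q$ to $P$ with boundary $k$. Suppose that the diagram is disconnected and contains an unoriented cycle. Exchange the heads of an arc on this cycle and of an arc in another component. This joins the two components.

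Repeating, we reach either a connected diagram or a forest with $s-n$ components. In the latter case, replace an arc $a\to b$ by $a\to c\to b$, with $c$ in another component. After $s-n-1$ such steps we have a connected diagram with $s-1$ arcs. ∎

### 3.2. Normal form and width

Put $x=\mathrm i\psi$, $\lambda=\mathrm i\omega$ and $\varepsilon=-\mu/2$. Then (1) becomes

$$x\to x+\lambda+\varepsilon\sum_\alpha\alpha\,e^{\alpha\cdot x},$$

where the sum is over all arcs. The substitution $x+U(x)$ conjugates this map to $x\to x+\lambda+R(x)$ if

$$U(x+\lambda+R(x))-U(x)+R(x)=\varepsilon\sum_\alpha\alpha\,e^{\alpha\cdot(x+U(x))}.\tag{4}$$

Temporarily give each arc its own parameter $\varepsilon_\alpha$. The monomials are then indexed by diagrams $D$, and each carries the harmonic $e^{l\cdot x}$, where $l$ is the boundary of $D$. Equation (4) expresses $(z^l-1)U_D+R_D$ through smaller diagrams. Set $U_D=0$ if $l$ is in the resonance lattice of $\omega^*$, and $R_D=0$ otherwise. To any finite order this gives a real change of phases, analytic in small $\Delta$ and $\mu$.

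By induction, $U_D$ and $R_D$ lie in the span of the arcs of $D$ and vanish unless $D$ is connected. Indeed, in (4) two diagrams are joined only through the scalar product of the boundary of one with the coefficient of the other. This product is zero if they have no common vertex.

Thus all terms of $R$ below order $\nu=\nu(k)$ are constant. In the new variables, the phase $\varphi=k\cdot\psi$, with the rotation $k\cdot\omega^*$ subtracted, obeys

$$\varphi\to\varphi+\delta+O(\mu^\nu),\qquad\delta=k_t\Delta+O(\mu^2).\tag{5}$$

Here $\delta$ does not depend on the phases, and $\partial\delta/\partial\Delta=k_t+O(\mu^2)$. If $|\delta|$ exceeds the maximum of the remainder, every orbit drifts at a nonzero rate. Hence $W=O(|\mu|^\nu)$ on any graph.

Suppose now that all minimal diagrams have boundary $k$. Let $c_k(z)$ be the coefficient of $\varepsilon^\nu e^{k\cdot x}$ in $R$ at $\Delta=0$, and put

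$$C_k=k\cdot c_k.$$

Inside the tongue $\Delta=O(\mu)$, so (5) becomes

$$\varphi\to\varphi+\delta+2\varepsilon^\nu\,\mathrm{Im}(C_ke^{\mathrm i\varphi})+O(\mu^{\nu+1}).\tag{6}$$

Put $A=2|C_k||\varepsilon|^\nu$ and take a large constant $K$. For $|\delta|>A+K|\mu|^{\nu+1}$ all orbits drift. For $|\delta|<A-K|\mu|^{\nu+1}$ the increment is positive at a maximum of the harmonic term and negative at the next minimum, whatever the other phases are. The new value of $\varphi$ increases with the old one, so the strip between these two values is mapped into itself. This proves (3) and the statement about the interval.

To obtain the tori, carry the normal form to order $M=2\nu+2$ and complete $\varphi/q$ by $N-2$ other relative phases $\chi$. Up to a $C^1$ remainder $O(\mu^M)$, the map has the form $(\varphi,\chi)\to(f(\varphi),\chi+g(\varphi))$. For $|\delta|\le\theta A$ with $\theta<1$, the map $f$ has a fixed point. It contracts a neighbourhood of fixed size by a factor $1-\kappa|\mu|^\nu$, with $\kappa>0$.

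In this neighbourhood consider graphs $\varphi=u(\chi)$ with Lipschitz constant $\eta=|\mu|^{\nu+1}$. Their images are graphs with Lipschitz constant at most

$$\frac{(1-\kappa|\mu|^\nu)\eta+O(\mu^M)}{1-O(\eta)}\le\eta .$$

Distances between graphs are multiplied by at most $1-\kappa|\mu|^\nu+O(\eta)<1$. The $q$ strips corresponding to this range of $\varphi$ are permuted cyclically. The contraction principle therefore gives an attracting cycle of $q$ tori.

### 3.3. Tree formula

Shift $\lambda$ by $O(\varepsilon^2)$ so that $\lambda$ plus the constant part of $R$ equals $\mathrm i\omega^*$. This does not change $c_k$. Up to order $\nu$, the first term in (4) becomes $U(x+\mathrm i\omega^*)$. Expanding the exponential repeatedly, we get

$$c_k(z)=\frac1{\nu!}\sum_T\alpha_{\rm root}\prod_{v\ne\rm root}(\alpha_v\cdot\alpha_{v'})\,p(l_v),\qquad p(l)=\frac1{z^l-1}.\tag{7}$$

The sum is over rooted trees with $\nu$ numbered nodes, labelled by arcs $\alpha_v$ whose sum is $k$. The node $v'$ is the parent of $v$. The *momentum* $l_v$ of the line from $v$ to $v'$ is the sum of the arcs at $v$ and its descendants. Trees with some $l_v\in\mathbb Zk$ are omitted, as are those with a zero scalar product.

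It remains to prove that $C_k\not\equiv0$.

## 4. Poles and limits of the resonant coefficient

Denote by $E(k,\zeta)$, or simply $E$, the complex linear span of the values of $c_k$ on $V(k,\zeta)$. It contains all limits of scalar multiples of these values. In every case below, no nonempty part of a minimal diagram has zero boundary. "Generic" means outside countably many proper subvarieties.

**Lemma 2.** *If $k=d\alpha$ for an arc $\alpha$, then $c_k=\gamma\alpha$ with $\gamma\ne0$.*

*Proof.* Only the arc $\alpha$ occurs in (7). If we keep this arc alone, the variable $w=2\varepsilon e^{\alpha\cdot x}$ obeys $w\to\zeta we^w$, where $\zeta$ is a primitive $d$-th root of unity. The normal form is $w\to\zeta w\exp(2\gamma(w/2)^d+\dots)$.

It is known that the $d$-th iterate of $\zeta we^w$ equals $w+aw^{d+1}+\dots$ with $a\ne0$, that is, the parabolic multiplicity is one [5]. Hence $\gamma\ne0$. ∎

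For vector fields write $(\mathrm{ad}X)Y=[X,Y]=DY\,X-DX\,Y$, so that

$$[c'e^{k'\cdot x},\,c''e^{k''\cdot x}]=\big((k''\cdot c')c''-(k'\cdot c'')c'\big)\,e^{(k'+k'')\cdot x}.\tag{8}$$

**Lemma 3.** *Let $k=dk'+k''$ with $d\ge1$, where $k'$ and $k''$ are linearly independent, their supports meet, and $\nu(k)=d\nu(k')+\nu(k'')$. Let $z\in V(k,\zeta)$ have the resonance lattice $\Lambda=\mathbb Zk'+\mathbb Zk''$. Assume:*

$(*)$ *whenever a minimal diagram of $k$ is split into connected pieces with boundaries $ak'+bk''\in\Lambda$, all coefficients $a,b$ are nonnegative.*

*Put $X'=c_{k'}(z)e^{k'\cdot x}$ and $X''=c_{k''}(z)e^{k''\cdot x}$. Choose $y$ with $k\cdot y=0$ and $k'\cdot y=1$, and put $z_j(\tau)=z_je^{\tau y_j}$. Then*

$$\lim_{\tau\to0}\tau^d\,c_k(z(\tau))\,e^{k\cdot x}=\frac1{d!}(\mathrm{ad}X')^dX''.\tag{9}$$

*Proof.* Call a line singular if its momentum $l$ lies in $\Lambda$. For such a line $p(l)=(\tau\,l\cdot y)^{-1}+O(1)$. All other lines are regular at $\tau=0$.

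Cutting the singular lines splits a tree into connected pieces with boundaries in $\Lambda$. By $(*)$ there are at most $d+1$ pieces. If there are exactly $d+1$, then $d$ of them have boundary $k'$ and one has boundary $k''$. Counting arcs shows that all are minimal.

Conversely, any such minimal diagrams together form a minimal diagram of $k$. In particular, the trees of $c_{k'}$ and $c_{k''}$ have no singular lines, since these would give too many pieces.

Now sum the trees with $d$ singular lines. At $\tau=0$, the factors $p$ inside a piece do not depend on where other pieces are attached, because $z^l=1$ on $\Lambda$. Summing over the node of attachment replaces $\alpha_{v'}$ by the boundary of the parent piece. Summing inside each piece gives $c_{k'}$ or $c_{k''}$.

The result is the tree sum with nodes $X'$, $X''$ and line factors $1/(l\cdot y)$. In other words, it is the coefficient $c$, of degree $d$ in $X'$ and degree one in $X''$, determined by

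$$\partial_yU+c\,e^{k\cdot x}=(X'+X'')(x+U).$$

Since $[y,X']=X'$, we have $e^{\mathrm{ad}X'}(y+X')=y$. So for $X''=0$ the solution $x+U$ is the time-one map $\Phi$ of $X'$. Write the part of $U$ linear in $X''$ as $D\Phi\,\xi$. Up to degree $d$ in $X'$, this gives

$$\partial_y\xi+c\,e^{k\cdot x}=e^{\mathrm{ad}X'}X''.$$

Since $k\cdot y=0$, the harmonic $k$ of this equation is (9). ∎

**Removal of one oscillator.** We mostly use Lemma 3 when $k'=\alpha$ is an arc with exactly one end outside the support of $k''$. Then $q$ divides the greatest common divisor $q''$ of the entries of $k''$. Choose a primitive $q''$-th root $\zeta''$ with $(\zeta'')^{q''/q}=\zeta$. A generic point of $V(k'',\zeta'')$ with $z^\alpha=1$ lies on $V(k,\zeta)$ and has the required lattice.

Put $m=k''\cdot\alpha$ and $v=c_{k''}$. By (8), the successive brackets multiply the component of $v$ orthogonal to $\alpha$ by $m,m+2,\dots,m+2d-2$. They multiply the parallel component by $m-2,m,\dots,m+2d-4$. By linearity, $E$ therefore contains

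$$\prod_{a=0}^{d-2}(m+2a)\,\Big[(m+2d-2)\,v-d\,(\alpha\cdot v)\,\alpha\Big]\qquad\text{for all }v\in E(k'',\zeta'').\tag{10}$$

**Limits at infinity.** Take a real vector $\ell$ with $\ell\cdot k=0$, replace $z_j$ by $z_j\tau^{\ell_j}$, and let $\tau\to+0$. Then

$$p(l)\to-1\ \text{ if }\ell\cdot l>0,\qquad p(l)\to0\ \text{ if }\ell\cdot l<0.\tag{11}$$

Suppose that $\ell$ is nonzero on all momenta. Then only the trees on which it is positive on every line *survive*. For $\nu\ge2$, their root arcs satisfy $\ell\cdot\alpha<0$.

If all arcs go from $Q$ to $P$, the scalar products in (7) are positive. In this case $(-1)^{\nu-1}c_k$ tends to a combination of the surviving root arcs with positive coefficients.

## 5. Absence of cancellations for global coupling

Let $H_k$ be the space of complex vectors with zero sum supported in $S$.

**Proposition.** *For global coupling, $E(k,\zeta)=H_k$ for all $k$ and $\zeta$.*

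Since $k\in H_k$ and $k\cdot k\ne0$, this gives $C_k\not\equiv0$ and completes the proof of Theorem 1.

The inclusion $E\subset H_k$ follows from Lemma 1. We prove equality by induction on $s$. The case $s=2$ is Lemma 2.

Note that for $n\ge s-1$, the boundary of any piece of a minimal diagram lies between $0$ and $k$ in each coordinate. So $(*)$ holds whenever each of $k'$, $k''$ is nonzero at some vertex where the other vanishes.

### 5.1. Three oscillators

Here $k=a\alpha+b\beta$ with $a,b>0$ and $\sigma=\alpha\cdot\beta=1$. We keep the symbol $\sigma$ for use in Section 6. Applying (10) to each of the two arcs, we find in $E$ the vectors

$$(\sigma b+2a-2)\beta-\sigma a\,\alpha,\qquad(\sigma a+2b-2)\alpha-\sigma b\,\beta .$$

Up to sign, their determinant is

$$2\sigma[a(a-1)+b(b-1)]+4(a-1)(b-1).\tag{12}$$

It is nonzero unless $a=b=1$. In that case (7) gives

$$c_k=\sigma\big(p(\beta)\alpha+p(\alpha)\beta\big),\qquad p(\alpha)+p(\beta)=-1.\tag{13}$$

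These vectors span the plane, because $p(\alpha)$ is not constant.

Formula (13) gives $C_k=-3$ for $k=(1,1,-2)$. For the Kuramoto flow, $p(l)$ is replaced by $1/(\mathrm i\,l\cdot\omega)$. Then $p(\alpha)+p(\beta)=0$, and the same coefficient vanishes identically.

### 5.2. Entries of unequal size

Let $s\ge4$, and suppose that $|k_j|$ is not constant on $S$. Call a pair $(i,j)$ *removable* if one of the following holds:

- (a) $n\ge s-1$, $\ k_ik_j<0$, $\ |k_i|<|k_j|$ and $n-|k_i|\ge s-2$;
- (b) $n\le s-2$ and $|k_i|=1<|k_j|$.

Put $d=|k_i|$, $\alpha=\mathrm{sgn}(k_i)(e_i-e_j)$ and $k''=k-d\alpha$. The support of $k''$ is $S\setminus\{i\}$, and $\nu(k'')=\nu(k)-d$ by Lemma 1.

*Condition $(*)$.* Only case (b) needs checking. There a minimal diagram is a spanning tree, so the boundaries of its pieces are linearly independent. Hence there are at most two pieces.

Two pieces share exactly one vertex $u$. At any other vertex, one boundary equals the entry of $k$ and the other is zero. Looking at a vertex outside $\{i,j,u\}$, we see that one piece has boundary $a\alpha$. The boundary of a tree is $\pm1$ at each leaf, so this piece is a path with ends $i,j$, and $a=\pm1$. Since $|k_j|\ge2$, we must have $u=j$. The value at $i$ then gives $a=1$, which proves $(*)$.

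*A hyperplane in $E$.* In case (a) we have $m>0$. In case (b) we have $d=1$ and $m\ne0$. Thus no scalar factor in (10) vanishes.

By induction, $v$ ranges over all of $H_{k''}$. The vector $w$ in square brackets in (10) has $w_i=dv_j$ and $w_j=-(k_j\,\mathrm{sgn}\,k_i+2)v_j$. Therefore $E$ contains the whole hyperplane of $H_k$ given by

$$(k_j+2\,\mathrm{sgn}\,k_i)\,w_i+k_i\,w_j=0.\tag{14}$$

It is enough to find two different hyperplanes of this form.

*There are at least two removable pairs.* If $n\le s-2$, at least four entries equal $\pm1$. So $s\ge5$, and the claim is clear.

Let $n\ge s-1$. Call a vertex of $S$ *light* if $|k_i|$ takes its least value $d_0$ there, and *heavy* otherwise. We have $n-d_0\ge s-2$: this is clear for $d_0=1$, and otherwise follows from $n\ge sd_0/2$. So every light–heavy pair with opposite signs is removable. If $P$ and $Q$ both have at least two vertices, there are at least two such pairs. If one of them is a single vertex $j$, all pairs $(i,j)$ are removable.

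*The hyperplanes do not all coincide.* Suppose that they do, and take distinct removable pairs $(i,j)$ and $(i',j')$. Their forms (14) are proportional modulo $\sum_Sw_u$.

If the two pairs cover $S$, then $s=4$, the pairs are disjoint, and $k_j+2\,\mathrm{sgn}\,k_i=k_i$. But $s=4$ occurs only in case (a), where this equality is impossible.

Otherwise the forms are exactly proportional. If $j\ne j'$, this forces $j=i'$ and $j'=i$, contrary to $|k_i|<|k_j|$ and $|k_{i'}|<|k_{j'}|$. So $j=j'$, and the coefficients of $w_i$ and $w_{i'}$ vanish.

Thus, up to the sign of $k$, all removable pairs have the same $j$, with $k_j=-2$ and $k_i=1$. In case (b), or if $Q=\{j\}$, all other entries equal $1$, and so $s=3$. In the remaining case the other vertices of $Q$ are light, and hence so are all vertices of $P$. Then $n=|P|=|Q|+1$ and $s=2n-1$, and $n\ge s-1$ gives $s\le3$. This contradiction proves that $E=H_k$.

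### 5.3. Entries of equal size

Now let $k_j=\pm q$ on $S$, with $s=2h\ge4$. The space $E$ is invariant under permutations of $P$ and of $Q$. Under this group, $H_k$ is the sum of three inequivalent irreducible spaces: the zero-sum vectors on $P$, those on $Q$, and $\mathbb Ck$.

By (7), $c_{-k}(z^{-1})=-c_k(z)$, so $E$ is also invariant under an exchange of $P$ and $Q$. It therefore suffices to find in $E$ a vector not parallel to $k$ and a vector not orthogonal to $k$.

**The case $q=1$, $s=4$.** For $k=(1,1,-1,-1)$ the minimal diagrams are four stars. The star with centre $u$ has the arcs $\alpha_j=k_j(e_j-e_u)$, $j\ne u$. Each tree in (7) is a path with three nodes. If its ends are $\alpha_a$ and $\alpha_b$, its scalar products multiply to $k_ak_b$.

Use (11) with $\ell=(2,-2,1,-1)$. If $\ell$ is positive on both ends, the surviving root is the middle node. If it is negative on exactly one end, that end is the root. If it is negative on both, nothing survives. The centres $1,2,3,4$ contribute, respectively,

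$$e_1-e_2,\qquad e_3+e_4-2e_2,\qquad e_3-e_2,\qquad e_2+e_3-2e_4 .$$

The sum $(1,-3,3,-1)$ is neither parallel nor orthogonal to $k$.

**The case $q=1$, $s\ge6$.** Take $i,i'\in P$ and $j\in Q$. Put $k'=e_i+e_{i'}-2e_j$ and $k''=k-k'$. Then $k''_j=1$, $\nu(k')=2$ and $\nu(k'')=s-3$.

As in Section 5.2, a nontrivial splitting has two pieces with one common vertex, and one piece has boundary $ak'$. At least one of $i,i'$ is not the common vertex, so $a=1$. Hence Lemma 3 applies with $d=1$ at generic points with $z^{k'}=z^{k''}=1$.

The vectors $c_{k'}$ and $c_{k''}$ depend on separate sets of ratios $z_u/z_j$. By (8) and induction, $E$ contains $v'_jv''+2v''_jv'$ for all $v'\in H_{k'}$ and $v''\in H_{k''}$. Choose $v'_j=1$, and let $v''$ be an arc from $Q\setminus\{j\}$ to $P\setminus\{i,i'\}$. This arc belongs to $E$ and is neither parallel nor orthogonal to $k$.

**The case $q\ge2$.** Write $P=\{i_1,\dots,i_h\}$ and $Q=\{j_1,\dots,j_h\}$. Put

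$$k'=qe_{i_1}-(q-1)e_{j_1}-e_{j_h},\qquad k''=k-k'.$$

Then $\nu(k')=q$ and $\nu(k'')=q(h-1)$.

Let $Z$ be the part of $V(k,\zeta)$ where $z^{k'}=1$. It is parametrized by the solutions of $z^{k''}=1$ in the variables other than $z_{i_1}$, since $z^{k/q}=\zeta$ then determines $z_{i_1}$. So $Z$ is irreducible. The matrix with rows $k'$ and $k/q$ has a minor equal to $\pm1$, so a generic point of $Z$ has the lattice $\mathbb Zk'+\mathbb Zk=\mathbb Zk'+\mathbb Zk''$. By Lemma 3 and continuity,

$$(k''\cdot c_{k'})\,c_{k''}-(k'\cdot c_{k''})\,c_{k'}\in E\tag{15}$$

at all points of $Z$ where both coefficients are regular. The vector $c_{k'}$ is regular whenever $z_{j_1}/z_{j_h}$ is not a root of unity.

Along the path $j_1,i_2,j_2,\dots,i_h,j_h$, the entries of $k''$ are $-1,q,-q,\dots,q,-(q-1)$. Remove the first vertex of this path repeatedly, until three vertices remain. Each step is of type (a), because the current vector is the boundary of a diagram on the current path, with multiplicities alternating between $1$ and $q-1$. We arrive at

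$$k'''=qe_{i_h}-e_{j_{h-1}}-(q-1)e_{j_h},\qquad z_{j_1}=z_{i_2}=\dots=z_{j_{h-1}} .$$

For $h=2$ no step is needed.

The ratio $z_{j_1}/z_{j_h}$ stays generic, so we may take the limits (9) successively in (15). Thus (15) holds on the final locus with $c_{k''}$ replaced by $Bc_{k'''}$, where $B$ is the composition of the linear maps (10).

On this locus apply (11) with $\ell_{j_1}<\ell_{j_h}$. Each of $k'$ and $k'''$ involves two arcs, and $\ell$ is nonzero on all their momenta. It is negative exactly on the arcs

$$\beta'=e_{i_1}-e_{j_h},\qquad\beta''=e_{i_h}-e_{j_h}.$$

In each case there is a surviving tree: the path which starts with all copies of the other arc and ends, at the root, with all copies of $\beta'$ or $\beta''$. So $c_{k'}$ and $c_{k'''}$ tend to nonzero multiples of $\beta'$ and $\beta''$.

The arc $\beta''$ is orthogonal to all removed arcs, so $B\beta''$ is a positive multiple of $\beta''$. Now (15) gives

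$$w=(q-1)\beta''-\beta'\in E,\qquad k\cdot w=2q(q-2).$$

This vector is not parallel to $k$. For $q\ge3$ it is not orthogonal to $k$ either.

For $q=2$ one more vector is needed. The minimal diagrams are then cycles through all of $S$. Their proper connected pieces are paths, whose boundaries are not proportional to $k$. So a generic $\ell\perp k$ is nonzero on all momenta.

Go round one cycle, starting just after the minimum of the partial sums of $\ell\cdot\alpha$. All proper partial sums are then positive (the cycle lemma [15]), so the corresponding path survives. Since $k\cdot\alpha=4$ for every arc from $Q$ to $P$, the limit of $(-1)^{\nu-1}k\cdot c_k$ is positive. The Proposition and Theorem 1 are proved. ∎

As an illustration, take five oscillators with generic fixed frequencies. Formulas (3), (7) and (13) give all tongues of the first two orders in one period of the test frequency:

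| Resonance (mod $2\pi$) | Number of tongues | Leading width |
|---|---|---|
| $\omega_t=\omega_j$ | 4 | $4\lvert\mu\rvert$ |
| $\omega_t=\omega_j+\pi$ | 4 | $2\mu^2$ |
| $2\omega_t=\omega_i+\omega_j$ | 12 | $3\mu^2/2$ |
| $\omega_t+\omega_i=2\omega_j$ | 12 | $3\mu^2$ |

## 6. Comparison with chains and other coupling graphs

Let us see how the hierarchy depends on the geometry of the network.

**Theorem 2.** *Consider a simple resonance of type $k$ on a connected graph.*

*(i) The width is $O(|\mu|^{\nu(k)})$.*

*(ii) If $k=e_t-e_j$, then $\nu(k)$ is the distance between $t$ and $j$, and (3) holds with $C_k\not\equiv0$.*

*(iii) For a chain, put $J_r=k_1+\dots+k_r$ for $\min S\le r<\max S$. Then (3) holds with*

$$\nu(k)=\sum_r|J_r|+2\,\#\{r:J_r=0\}.$$

*Suppose that no $J_r$ vanishes, and that any two neighbouring $J_r$ of the same sign are both odd. Then $C_k\not\equiv0$ on every $V(k,\zeta)$.*

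*Proof.* Part (i) was obtained from (5).

(ii) The minimal diagrams are the shortest paths from $j$ to $t$. For neighbours, $C_k=2$. Otherwise, consecutive arcs of a path have scalar product $-1$, and all other pairs of its arcs are orthogonal. So each tree in (7) is the path itself.

Use (11) with $\ell_t=\ell_j=0$ and $\ell=1$ at all other vertices. Only the tree rooted at the last arc survives. Its weight is $(-1)^{\nu-1}(-1)^{\nu-1}=1$, and $k\cdot\alpha_{\rm root}=1$. Hence $C_k$ tends to the number of shortest paths, which is positive.

(iii) A diagram with boundary $k$ has at least $|J_r|$ arcs on the edge $(r,r+1)$. If $J_r=0$, connectedness requires two opposite arcs there. Higher multiples of $k$ need more arcs. This gives $\nu(k)$.

Under the additional assumption, write $k=\sum_{r=1}^Ld_r\alpha_r$ with consecutive arcs $\alpha_r$ and $d_r>0$. The product $\sigma_r=\alpha_r\cdot\alpha_{r+1}=\pm1$ can be negative only if $d_r$ and $d_{r+1}$ are both odd. We show by induction on $L$ that $E$ is the span of the $\alpha_r$, which contains $k$. The case $L=1$ is Lemma 2.

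Either end arc can be removed by (10). Condition $(*)$ holds because the boundary of any piece has coefficients between $0$ and $d_r$. The number $m$ is positive or odd, so no scalar factor vanishes.

For $L=2$ the argument of Section 5.1 applies, since for $\sigma=-1$ the determinant (12) equals $-2[(a-b)^2+a+b-2]$.

For $L\ge3$ write $w=\sum w_r\alpha_r$. Removing the first arc gives the hyperplane

$$(\sigma_1d_2+2d_1-2)w_1+\sigma_1d_1w_2=0.$$

Removing the last arc gives a hyperplane whose equation does not involve $w_1$. Together they span the whole space. ∎

Since $\nu(k)=1$ only when $k$ is an arc, a simple resonance has a tongue of width linear in $\mu$ exactly when it is a $1:1$ resonance between neighbours. For generic fixed frequencies, this proves the rule proposed in [2]. Part (ii) extends it to all oscillators of the network: at distance $L$ the width has the exact order $|\mu|^L$.

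## 7. Multiple resonances and repulsive coupling

Tori of lower dimension appear where several resonances meet.

**Theorem 3.** *For global coupling, let the resonance lattice of $\omega^*$ be generated by $k^1,\dots,k^r$ with disjoint supports. Assume that all $C_{k^a}(z)\ne0$, which by Theorem 1 holds for almost all such $\omega^*$. Detune one oscillator in each support. Then, for small $\mu\ne0$, there is an attracting cycle of tori of dimension $N-1-r$ on an open set of detunings with volume at least $\mathrm{const}\cdot|\mu|^{\nu_1+\dots+\nu_r}$, where $\nu_a=\nu(k^a)$.*

*Proof.* Carry the normal form to order $2\max\nu_a+2$. For the phases $\varphi_a=k^a\cdot\psi$, the truncated map is $\varphi\to\varphi+\delta+G(\varphi,\delta,\mu)$, where $\delta_a=k^a\cdot(\omega-\omega^*)$ and $G=O(\mu)$.

By Lemma 1, a harmonic involving $\varphi_b$ has order at least $\nu_b$, with equality only for $\pm k^b$. The vector $c_{k^b}$ is orthogonal to $k^a$ for $a\ne b$. After shifting the phases, we thus have for $\delta=O(\mu)$

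$$\frac{\partial G}{\partial\varphi}=-\big[\mathrm{diag}(A_b\cos\varphi_b)+O(\mu)\big]\,\mathrm{diag}(|\mu|^{\nu_b}),\qquad A_b>0.\tag{16}$$

Each point of the cube $|\varphi_b|<1$ is a fixed point for a unique small detuning $\delta(\varphi)=O(\mu)$. The Jacobian of $\delta(\varphi)$ has the form (16) with the opposite sign. Its average along any segment is invertible, so $\delta(\varphi)$ is injective and its image has the stated volume.

By (16), a neighbourhood of the fixed point is contracted in the norm $\sum|\varphi_b|$ by a factor $1-\kappa|\mu|^{\max\nu_a}$. The argument with Lipschitz graphs from Section 3.2 now gives the tori. ∎

All the results hold for both signs of $\mu$. By (3), attractive and repulsive coupling give the same leading widths. By (6), a change of sign shifts the stable resonant phase, to leading order, by $\pi$ if $\nu$ is odd and leaves it in place if $\nu$ is even. This agrees with the similarity of the two charts at weak coupling reported in [2].

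## 8. Conclusion

For the globally coupled discrete Kuramoto model, the order of every simple resonance tongue is $\max(n,s-1)$, for any number of oscillators and almost all frequencies. The first number counts the harmonics needed to form the resonance, and the second counts the links needed to connect its participants. On other graphs, connected diagrams give an upper bound for the width. We have proved it exact for all $1:1$ resonances and for the chain resonances specified in Theorem 2. Its exactness in the remaining cases is open.

The results are asymptotic as $\mu\to0$, with constants that depend on the resonance. They do not describe the motion on the attracting tori, or the resonance web and chaos found in [2] at finite coupling.
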